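\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{result}[theorem]{Result}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqt}{\mathbb{F}_{q^2}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{On the geometry of the Lia--Sheekey quasi-Hermitian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we give a short elementary proof of the theorem of Lia and Sheekey which constructs a family of quasi-Hermitian surfaces in $\PG(3,q^2)$, $q$ odd, and determines the projective equivalences between them. We describe each surface by a set of $q^2$ binary quadratic forms whose values at any nonzero vector are equidistributed. The plane intersection numbers follow from this property by two counts, with no classification of orbits. The same counts give quasi-Hermitian varieties in every odd dimension.

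\medskip
\noindent\textbf{Keywords:} Quasi-Hermitian surface, two-character set, Baer subgeometry, binary quadratic form.

\noindent\textbf{Mathematics Subject Classification:} 51E20, 05B25.
\end{abstract}

\section{Introduction}

In this paper we revisit the quasi-Hermitian surfaces which Lia and Sheekey discovered while studying $2\times2\times2$ tensors. Each is the union of two pieces, taken from a pencil of surfaces of degree $q+1$ in $\PG(3,q^2)$. Their theorem \cite[Theorem 6.22]{LS} says that such a union has the plane intersection numbers of a Hermitian surface, and decides when two unions are equivalent. Their proof, the only one known to us, finds the point orbits of an orthogonal group and then tabulates how nine kinds of planes meet these orbits. One of the entries requires an appendix on the common zeros of Hermitian forms.

We count the points of the union without separating the two pieces. The pieces correspond to an anisotropic and a hyperbolic binary quadratic form. These forms take each nonzero value $q+1$ and $q-1$ times respectively, so that together they are equidistributed, and the intersection numbers depend on nothing else. For the equivalence problem we recover the underlying subquadric from the lines of the surface. No result of \cite{LS} is used in the proofs.

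In Section \ref{sec:model} we define the surfaces and translate them into sets of binary forms. In Section \ref{sec:planes} we compute the plane sections, and in Section \ref{sec:lines} we study the lines. The theorem of Lia and Sheekey is then obtained in Section \ref{sec:main}, as Theorem \ref{main}. Finally, in Section \ref{sec:higher} we extend the construction to quadrics of either type in any odd dimension.

\section{A model by binary quadratic forms}\label{sec:model}

Throughout, $q$ is an odd prime power and $\tr(x)=x+x^q$. We write $\chi$ for the quadratic character of $\Fq$, with $\chi(0)=0$, and $\one_X$ for the indicator function of a set $X$. We put $\varepsilon_1=1$ and $\varepsilon_2=-1$.

\subsection{The surfaces $\cK(\xi_1,\xi_2)$}

For $v=(\alpha,\beta,\gamma,\delta)$ in $V=\Fqt^4$, let
\[
Q(v)=\alpha\delta-\beta\gamma,\qquad
H(v)=\alpha^{q+1}-\beta^{q+1}-\gamma^{q+1}+\delta^{q+1},
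\]
and let $\Delta=H^2-4Q^{q+1}$, which takes values in $\Fq$. Denote by $\cQ$ the quadric $Q=0$ and by $\cH$ the Hermitian surface $H=0$. For $i=1,2$, put
\begin{align*}
\cZ_i&=\{\xi\in\Fqt^\times:\ \xi^2\in\Fq,\ \chi(1-\xi^{-2})=\varepsilon_i\},\\
\cH_i&=\{\langle v\rangle\in\cH:\ \chi(\Delta(v))=\varepsilon_i\}.
\end{align*}
The values $\pm1$ lie in neither $\cZ_i$, in agreement with the sizes $q-3$ and $q-1$ given in \cite[Lemma 6.1]{LS}. For $\xi\in\cZ_i$, let $S^i_\xi$ be the surface
\begin{equation}\label{eq:S}
H=2\xi Q^{(q+1)/2}.
\end{equation}
We also set $S^1_0=\cH\setminus\cH_2$ and $S^2_0=\cH\setminus\cH_1$. The sets considered by Lia and Sheekey are
\[
\cK(\xi_1,\xi_2)=S^1_{\xi_1}\cup S^2_{\xi_2},\qquad \xi_i\in\cZ_i\cup\{0\}.
\]
In particular $\cK(0,0)=\cH$.

For $\xi\ne0$, Equation \eqref{eq:S} gives $\Delta=(1-\xi^{-2})H^2$. Hence, whether or not $\xi$ is zero, \textit{$S^i_\xi$ consists of $\cQ\cap\cH$ together with the solutions of \eqref{eq:S} for which $\chi(\Delta)=\varepsilon_i$.}

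\subsection{Contractions and binary forms}

Let $b(u,v)=Q(u+v)-Q(u)-Q(v)$, and let $\perp$ denote orthogonality with respect to $b$. The semilinear involution $v^\sigma=(\delta^q,\gamma^q,\beta^q,\alpha^q)$ satisfies
\[
Q(v^\sigma)=Q(v)^q,\qquad H(v)=b(v,v^\sigma).
\]
Its fixed vectors form a four-dimensional $\Fq$-space $V_0$, which defines a Baer subgeometry $\Sigma$. As usual, a $\sigma$-invariant subspace of $V$ is spanned by vectors of $V_0$. On $V_0$ we have $Q=\alpha^{q+1}-\beta^{q+1}$, so $\cQ_0=\cQ\cap\Sigma$ is a hyperbolic quadric of $\Sigma$.

Regard $\Fqt$ as a two-dimensional space over $\Fq$, and let $W$ be the three-dimensional space of quadratic forms on it. Each element of $W$ can be written uniquely as
\[
[h,k]:\ z\mapsto kz^2+hz^{q+1}+k^qz^{2q},\qquad h\in\Fq,\ k\in\Fqt.
\]
Let $n(f)$ be the number of one-dimensional $\Fq$-subspaces on which $f\in W$ vanishes. Then $n(0)=q+1$, and
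\begin{equation}\label{eq:n}
n([h,k])=1-\chi(h^2-4k^{q+1})\qquad\text{if }[h,k]\neq0.
\end{equation}
Indeed, write $z=x+\theta y$ with $\theta^q=-\theta\ne0$. The discriminant of $[h,k]$ in the coordinates $x,y$ is $4\theta^2(h^2-4k^{q+1})$, and $\theta^2$ is a nonsquare of $\Fq$.

A non-degenerate binary form over a finite field is equivalent either to a norm form or to $xy$. This gives the following standard count.

\begin{result}[{\cite[Section 6.2]{LN}}]\label{binary}
Over a finite field of odd order $s$, a non-degenerate binary quadratic form is anisotropic or hyperbolic. An anisotropic form takes each nonzero value $s+1$ times. A hyperbolic form takes each nonzero value $s-1$ times, and vanishes at $2(s-1)$ nonzero vectors.
\end{result}

To a vector $v\in V$ we attach the form $f_v\in W$ given by
\[
f_v(z)=Q(zv+z^qv^\sigma),\qquad\text{that is,}\qquad f_v=[H(v),Q(v)].
\]
This form comes from \cite[Section 4]{LS}, where $v$ is a tensor, the vectors $zv+z^qv^\sigma$ are its contractions, and $v$ is nonsingular when $n(f_v)=0$. Thus, by \eqref{eq:n}, $\cH_1$ and $\cH_2$ are the sets of nonsingular and singular points of $\cH\setminus\cQ$, as in that paper.

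For $\lambda\in\Fqt$ we write $f^\lambda(z)=f(\lambda z)$. Then
\[
[h,k]^\lambda=[\lambda^{q+1}h,\lambda^2k],\qquad f_{\lambda v}=f_v^\lambda.
\]

\subsection{Balanced sets of forms}

\begin{definition}
A set $C\subseteq W$ is \textit{balanced} if
\begin{itemize}
\item $c^\lambda\in C$ for all $c\in C$ and $\lambda\in\Fqt$;
\item for all $z\in\Fqt^\times$ and $a\in\Fq$, exactly $q$ forms $c\in C$ satisfy $c(z)=a$.
\end{itemize}
We then denote by $\cK(C)$ the set of points $\langle v\rangle$ with $f_v\in C$.
\end{definition}

A balanced set has $q^2$ elements and contains $0$. In particular $\cQ_0\subseteq\cK(C)$.

\begin{lemma}\label{balanced}
Let $\xi_i\in\cZ_i\cup\{0\}$ for $i=1,2$. There are an anisotropic form $g_1=[h_1,k_1]$ and a hyperbolic form $g_2=[h_2,k_2]$, with $k_1k_2\neq0$, such that
\begin{equation}\label{eq:orbit}
S^i_{\xi_i}=\{\langle v\rangle:\ f_v=g_i^\lambda\text{ for some }\lambda\in\Fqt\}.
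\end{equation}
The set $C=\{g_1^\lambda,g_2^\lambda:\lambda\in\Fqt\}$ is balanced, and $\cK(\xi_1,\xi_2)=\cK(C)$.
\end{lemma}

\begin{proof}
Since the norm is surjective, we can choose $k_i$ with $\chi((\xi_i^2-1)k_i^{q+1})=\varepsilon_i$. Put $h_i=2\xi_ik_i^{(q+1)/2}$. If $\xi_i\neq0$, the definition of $\cZ_i$ gives $\chi(\xi_i^2k_i^{q+1})=1$, so in all cases $h_i\in\Fq$. As
\[
h_i^2-4k_i^{q+1}=4(\xi_i^2-1)k_i^{q+1},
\]
Equation \eqref{eq:n} shows that $g_1$ is anisotropic and $g_2$ is hyperbolic.

In \eqref{eq:orbit}, the value $\lambda=0$ accounts for $\cQ\cap\cH$. If $f_v=g_i^\lambda$ with $\lambda\ne0$, then $v$ satisfies \eqref{eq:S} with $\xi=\xi_i$, and $\chi(\Delta(v))=\varepsilon_i$. Conversely, suppose that these two conditions hold. Then $\Delta(v)=4(\xi_i^2-1)Q(v)^{q+1}$, so the norm of $Q(v)/k_i$ is a nonzero square of $\Fq$. Hence $Q(v)=\lambda^2k_i$ for some $\lambda\in\Fqt^\times$, and \eqref{eq:S} gives $H(v)=\lambda^{q+1}h_i$. This proves \eqref{eq:orbit}.

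Since $k_i\neq0$ and the two forms have different types, a nonzero element $g_i^\lambda$ of $C$ determines $i$, and determines $\lambda$ exactly up to sign. Fix $z\neq0$. By Result \ref{binary}, the number of $c\in C$ with $c(z)=a$ is
\[
\frac{q+1}{2}+\frac{q-1}{2}=q\quad\text{if }a\neq0,\qquad
1+\frac{2(q-1)}{2}=q\quad\text{if }a=0.\qedhere
\]
\end{proof}

\section{Quasi-Hermitian surfaces}

A point set of $\PG(r,q^2)$ is a \textit{quasi-Hermitian variety} if its hyperplane sections have the same sizes as those of a non-degenerate Hermitian variety. For $r=3$ these sizes are $q^3+1$ and $q^3+q^2+1$. The notion is due to De Winter and Schillewaert \cite{DS}. We refer to \cite{AS} for a recent survey, and to \cite{CK} for the associated codes and graphs.

Two earlier constructions are close to that of \cite{LS}. Pavese \cite{Pavese} used the extended tangent lines and lines of a quadric in a Baer subgeometry. Lavrauw, Lia and Pavese \cite{LLP} introduced unions of two surfaces of the shape \eqref{eq:S}, for an elliptic subquadric, and studied them through group orbits. We return to both in Section \ref{sec:higher}.

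\subsection{Intersections with planes}\label{sec:planes}

In this section $C$ is any balanced set and $\cK=\cK(C)$. We need one lemma for the planes which meet $\cQ_0$ and one for those which do not. For the individual surfaces \eqref{eq:S}, the first assertion below is \cite[Lemma 6.6]{LS}, and a count related to the second appears in \cite[Section 2.2]{LLP}.

\begin{lemma}\label{pencil}
Let $\ell$ be a line through a point $E\in\cQ_0$. If $\ell\subseteq E^\perp$, then $\ell\cap\cK$ is $\{E\}$ or $\ell$. Otherwise $|\ell\cap\cK|=q+1$.
\end{lemma}

\begin{proof}
Write $E=\langle e\rangle$ with $e\in V_0$, and write the other points of $\ell$ as $\langle v+\mu e\rangle$ with $\mu\in\Fqt$. Since $Q(e)=0$,
\begin{equation}\label{eq:shift}
f_{v+\mu e}(z)=Q\big(zv+z^qv^\sigma+\tr(\mu z)e\big)=f_v(z)+\tr(\mu z)\,\tr(b(v,e)z).
\end{equation}
If $b(v,e)=0$, this does not depend on $\mu$. Otherwise, choose $z_0\neq0$ with $\tr(b(v,e)z_0)=0$. The $q^2$ forms \eqref{eq:shift} are distinct and take the value $f_v(z_0)$ at $z_0$, so they are all the forms in $W$ with this value at $z_0$. Exactly $q$ of them lie in $C$.
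\end{proof}

\begin{lemma}\label{external}
Let $U\leq V$ be the span of a two-dimensional subspace of $V_0$ on which $Q$ is anisotropic. For every $g\in W$, the number of $u\in U$ with $g+f_u\in C$ is
\[
N(g)=q^3-q+q^2\one_C(g).
\]
\end{lemma}

\begin{proof}
We first show that each $f\in W$ equals $f_u$ for exactly
\begin{equation}\label{eq:rep}
(q+1)(2-n(f))+q^2\one_{\{0\}}(f)
\end{equation}
vectors $u\in U$. A binary form over $\Fq$ splits over $\Fqt$, so $Q(w)=0$ for some nonzero $w\in U$. By anisotropy $\langle w\rangle\notin\Sigma$, so $w,w^\sigma$ is a basis of $U$. As $Q$ does not vanish on $U$, we have $H(w)=b(w,w^\sigma)\neq0$, and we scale $w$ so that $H(w)=1$. For $u=xw+yw^\sigma$ we get
\[
f_u=[x^{q+1}+y^{q+1},\,xy].
\]
The form $0$ arises only from $u=0$, in agreement with \eqref{eq:rep}. If $f_u=f=[h,k]\neq0$, then $s=x^{q+1}$ and $t=y^{q+1}$ satisfy $s+t=h$ and $st=k^{q+1}$. These equations have $1+\chi(h^2-4k^{q+1})=2-n(f)$ solutions $(s,t)\in\Fq^2$, all different from $(0,0)$. Each gives $q+1$ vectors $u$: if, say, $s\neq0$, then $x$ is any element of norm $s$ and $y=k/x$. This proves \eqref{eq:rep}.

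On each of the $q+1$ one-dimensional subspaces of $\Fqt$, exactly $q$ forms of $C$ agree with $g$. Hence $\sum_{c\in C}n(c-g)=q(q+1)$. Summing \eqref{eq:rep} over the forms $f=c-g$ with $c\in C$ gives
\[
N(g)=(q+1)\big(2q^2-q(q+1)\big)+q^2\one_C(g)=q^3-q+q^2\one_C(g).\qedhere
\]
\end{proof}

\begin{proposition}\label{planes}
Every plane meets $\cK$ in $q^3+1$ or $q^3+q^2+1$ points. Moreover, $|\cK|=(q^2+1)(q^3+1)$, and each point of $\cQ_0$ is on exactly $q+1$ lines contained in $\cK$.
\end{proposition}

\begin{proof}
Suppose first that the plane $\Pi$ contains a point $E\in\cQ_0$. A tangent plane contains more than one point of $\cQ_0$, so we can choose $E$ with $\Pi\neq E^\perp$. Apply Lemma \ref{pencil} to the $q^2+1$ lines of $\Pi$ through $E$. The line $\Pi\cap E^\perp$ has $0$ or $q^2$ further points in $\cK$, and each of the others has $q$. Therefore
\begin{equation}\label{eq:section}
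|\Pi\cap\cK|=\begin{cases}q^3+q^2+1&\text{if }\Pi\cap E^\perp\subseteq\cK,\\ q^3+1&\text{otherwise.}\end{cases}
\end{equation}

Suppose now that $\Pi$ misses $\cQ_0$. Its underlying vector space meets $V_0$ in $\Fq$-dimension at least $6+4-8=2$, and so contains a subspace $U$ as in Lemma \ref{external}. Since $b$ is non-degenerate on $U$, the underlying space is $U\oplus\langle v\rangle$ with $v\in U^\perp$. Both $U$ and $U^\perp$ are $\sigma$-invariant, so $f_{v+u}=f_v+f_u$ for all $u\in U$. Counting the points $\langle u\rangle$ and $\langle v+u\rangle$ separately, we obtain
\[
|\Pi\cap\cK|=\frac{N(0)-1}{q^2-1}+N(f_v)=q^3+1+q^2\one_C(f_v).
\]

Finally, let $P\in\cQ_0$, and let $E\ne P$ be a point of $\cQ_0$ in $P^\perp$. The line $P^\perp\cap E^\perp=PE$ lies in $\cK$ by Lemma \ref{pencil}, so $|P^\perp\cap\cK|=q^3+q^2+1$ by \eqref{eq:section}. By Lemma \ref{pencil} again, this section consists of $q+1$ lines through $P$, and each of the $q^4$ lines through $P$ outside $P^\perp$ contributes $q$ more points to $\cK$. The remaining claims follow.
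\end{proof}

\subsection{Lines contained in the surfaces}\label{sec:lines}

We now let $\cK=\cK(\xi_1,\xi_2)$ with $(\xi_1,\xi_2)\neq(0,0)$, and show that $\cK$ determines $\cQ_0$. The number of lines through a point is also the invariant used in \cite[Section 3]{LLP} and \cite[Section 6.3]{LS} to tell different constructions apart.

\begin{lemma}\label{lines}
For every line $\ell\subseteq\cK$ there is a point $E\in\cQ_0$ with $E\in\ell\subseteq E^\perp$.
\end{lemma}

\begin{proof}
One of the two sets $S^i_{\xi_i}$ contains at least $(q^2+1)/2>q+1$ points of $\ell$. The corresponding equation \eqref{eq:S} is homogeneous of degree $q+1$, so it holds on all of $\ell$. Since $\xi_1\neq\xi_2$, a point satisfying both equations lies in $\cQ\cap\cH$. Hence $\ell\subseteq S^i_{\xi_i}$.

By \eqref{eq:orbit}, the form $Q/k_i$ takes only square values on the vectors of $\ell$. It is therefore degenerate there, by Result \ref{binary} over $\Fqt$. So there is a point $E=\langle e\rangle$ with $E\in\ell\subseteq E^\perp$. For all $\langle v\rangle\in\ell$ and $\mu\in\Fqt$ we have $Q(e)=0$ and $Q(v+\mu e)=Q(v)$. Equation \eqref{eq:S} then gives $H(e)=0$ and
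\[
0=H(v+\mu e)-H(v)=\tr\big(\mu^q\,b(v,e^\sigma)\big).
\]
Thus $\ell\subseteq(E^\sigma)^\perp$ as well. If $E=E^\sigma$, then $E\in\cQ_0$ and we are done. Otherwise $\ell=\langle E,E^\sigma\rangle^\perp$ is $\sigma$-invariant, and so contains $E^\sigma$. Then $\ell=\ell^\perp$, and any point of $\ell\cap\Sigma$ has the required property.
\end{proof}

\begin{corollary}\label{recover}
The points lying on at least three lines contained in $\cK$ are precisely the points of $\cQ_0$.
\end{corollary}

\begin{proof}
Each point of $\cQ_0$ lies on $q+1$ such lines, by Proposition \ref{planes}. No other point of $\Sigma$ is in $\cK$: for $v\in V_0$ the form $f_v(z)=Q(v)\tr(z)^2$ is degenerate, and the only degenerate form in the set $C$ of Lemma \ref{balanced} is $0$.

Suppose that $P\notin\Sigma$ lies on three lines of $\cK$. By Lemma \ref{lines}, they join $P$ to three distinct points of $\cQ_0\cap P^\perp$. These points are fixed by $\sigma$, so they lie on the line $m=\langle P,P^\sigma\rangle^\perp$. Having three points on $\cQ$, the line $m$ is contained in $\cQ$. Hence $m=m^\perp$ passes through $P$, and the three lines all equal $m$, a contradiction.
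\end{proof}

\subsection{The theorem of Lia and Sheekey}\label{sec:main}

\begin{theorem}[{\cite[Theorem 6.22]{LS}}]\label{main}
Let $q$ be odd, and let $\xi_i,\eta_i\in\cZ_i\cup\{0\}$ for $i=1,2$. Then $\cK(\xi_1,\xi_2)$ is a quasi-Hermitian surface of $\PG(3,q^2)$. It is projectively equivalent to $\cK(\eta_1,\eta_2)$ if and only if $(\eta_1,\eta_2)=\pm(\xi_1,\xi_2)$.
\end{theorem}

\begin{proof}
The first statement follows from Lemma \ref{balanced} and Proposition \ref{planes}. For the second, choose a basis $e_1,\dots,e_4$ of $V_0$ in which $Q=x_1x_2-x_3x_4$.

We first check that the set $\cK(\xi_1,\xi_2)$ determines its parameters. For $v=\sum v_je_j$ we have
\[
f_v(z)=\tr(v_1z)\tr(v_2z)-\tr(v_3z)\tr(v_4z),
\]
and every binary form has this shape. So, by \eqref{eq:orbit}, the set has points with $\chi(\Delta)=\varepsilon_i$, and $\xi_i$ is the value of $H/(2Q^{(q+1)/2})$ at any of them.

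Next, let $A\in\GL(V_0)$ satisfy $Q\circ A=tQ$ with $t\in\Fq^\times$, and extend $A$ linearly to $V$. It commutes with $\sigma$, so $H\circ A=tH$ and $\Delta\circ A=t^2\Delta$. As $t^{(q+1)/2}=\chi(t)t$, it maps $\cK(\xi_1,\xi_2)$ to $\cK(\chi(t)\xi_1,\chi(t)\xi_2)$. Taking $A=\mathrm{diag}(t,1,t,1)$ shows that both signs occur.

Conversely, let a projectivity $\varphi$ map $\cK(\xi_1,\xi_2)$ to $\cK(\eta_1,\eta_2)$. Every point of $\cH$ lies on $q+1$ lines of $\cH$. So, by Corollary \ref{recover}, if one pair of parameters is $(0,0)$ then so is the other. If neither is, the same corollary shows that $\varphi$ stabilises $\cQ_0$. The points $\langle e_j\rangle$ and $\langle\sum e_j\rangle$ form a frame contained in $\cQ_0$. Its image is a frame of $\Sigma$, so $\varphi$ is induced by some $A\in\GL(V_0)$. The form $Q\circ A$ vanishes at each $e_j$, at $e_j+e_k$ for $j\in\{1,2\}$ and $k\in\{3,4\}$, and at $\sum e_j$. Hence $Q\circ A=tQ$ for some $t\in\Fq^\times$, and $(\eta_1,\eta_2)=\chi(t)(\xi_1,\xi_2)$.
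\end{proof}

\begin{remark}
The theorem also settles equivalence under all collineations. Applying an automorphism $\tau$ of $\Fqt$ to the coordinates $\alpha,\beta,\gamma,\delta$ maps $\cK(\xi_1,\xi_2)$ to $\cK(\xi_1^\tau,\xi_2^\tau)$. The criterion therefore becomes $(\eta_1,\eta_2)=\pm(\xi_1^\tau,\xi_2^\tau)$ for some $\tau$.

This relation can be strictly coarser. For $q=5$ and $\xi_1^2=3$, the map $x\mapsto x^5$ sends $\cK(\xi_1,2)$ to $\cK(-\xi_1,2)$. The word ``isomorphic'' in \cite[Theorem 6.22]{LS} must thus be read as ``projectively equivalent'', in keeping with the use of subgroups of $\mathrm{PGL}(4,q^2)$ there.
\end{remark}

\section{Quasi-Hermitian varieties in odd dimension}\label{sec:higher}

This section is not needed for Theorem \ref{main}. Let $V_0$ now be an $\Fq$-space of dimension $2m$ with a non-degenerate quadratic form $Q$ of either type. Extend $Q$ to $V=V_0\otimes\Fqt$, let $\sigma$ be the semilinear involution fixing $V_0$, and put $H(v)=b(v,v^\sigma)$. The definitions of Section \ref{sec:model} still make sense. Lemmas \ref{balanced}, \ref{pencil} and \ref{external} remain valid, since their proofs use neither the dimension nor the type of $Q$.

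\begin{theorem}\label{higher}
For $m\geq2$ and any balanced set $C$, the set $\cK(C)$ is a quasi-Hermitian variety of $\PG(2m-1,q^2)$.
\end{theorem}

\begin{proof}
The number $\nu_d$ of points of a non-degenerate Hermitian variety of $\PG(d-1,q^2)$ satisfies
\[
\nu_0=\nu_1=0,\qquad \nu_d=1+q^{2d-3}+q^2\nu_{d-2}.
\]
We prove by induction on $m\geq1$ that $\cK=\cK(C)$ has $\nu_{2m}$ points, and meets each hyperplane in $\nu_{2m-1}$ or $1+q^2\nu_{2m-2}$ points. For $m=1$ the hyperplanes are points, and $|\cK|=q+1$ by Lemma \ref{pencil} or Lemma \ref{external}, according to the type of $Q$.

Let $m\geq2$. Then $\cQ_0$ is nonempty; let $E$ be any of its points. By \eqref{eq:shift}, $\cK\cap E^\perp$ is a cone over the set $\cK'$ which $C$ defines in $E^\perp/E$. It therefore has $1+q^2\nu_{2m-2}$ points. Each of the $q^{4m-4}$ lines through $E$ outside $E^\perp$ adds $q$ points, so $|\cK|=\nu_{2m}$. In the same way, a hyperplane $\Pi\neq E^\perp$ through $E$ satisfies
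\[
|\Pi\cap\cK|=1+q^{4m-5}+q^2|\Pi'\cap\cK'|,\qquad \Pi'=(\Pi\cap E^\perp)/E.
\]
By induction and the recurrence, this is one of the two required values.

A hyperplane missing $\cQ_0$ meets $V_0$ in an anisotropic subspace of dimension at least $2m-2$. This forces $m=2$, and the second paragraph of the proof of Proposition \ref{planes} applies.
\end{proof}

For $m=2$ and $Q$ elliptic, the balanced sets of Lemma \ref{balanced} give the surfaces of \cite{LLP}.

The degenerate forms $tL^2$, with $t\in\Fq$ and $L$ linear, are another balanced set. Indeed, up to scalars exactly one nonzero $L$ vanishes at a given $z\neq0$, and it yields $q$ forms with value $0$ at $z$. Each of the other $q$ choices of $L$ yields one form with any prescribed nonzero value. The resulting variety is $\Delta=0$, which is identified in \cite[Section 7]{LS} with the variety of \cite{Pavese}.

\section{Concluding remarks}

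In this paper we derived the intersection numbers of the surfaces of Lia and Sheekey from one equidistribution property of binary quadratic forms, and their equivalences from the lines they contain. For $q$ odd and in odd dimension, the same property explains the intersection numbers in \cite{LLP} and \cite{Pavese}. We have not repeated the separate comparison with earlier families made in \cite[Theorem 6.23]{LS}, and we leave open the equivalence problem for the varieties of Theorem \ref{higher} when $m\geq3$.

\end{document}
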